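\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Wrapping implies quasi-isometry for nilpotent groups with rigid asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two criteria for simply connected nilpotent Lie groups $G$ and $H$ to be quasi-isometric. The first is that there is a Lipschitz map $G\to H$ of positive asymptotic degree and that the asymptotic cone of $H$ is rigid. This answers a question of Manin and Young for these groups. The second is that $G$ and $H$ have the same degree of growth and that there is a regular map $G\to H$. By the recent quasi-isometric classification of nilpotent groups, $G$ and $H$ are isomorphic in both cases.
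\end{abstract}

\section{Introduction}
The large scale geometry of a simply connected nilpotent Lie group determines its asymptotic cone (\cite{P2}), its Betti numbers (\cite{Sh}) and its real cohomology algebra (\cite{Sa}, see also \cite{AY}). Two recent AI-generated papers show that it determines the group:
\begin{equation}\tag{QI}
\textit{quasi-isometric simply connected nilpotent Lie groups are isomorphic.}
\end{equation}
We quote this statement from \cite[Section 1]{MY}, where the papers are references 15 and 16. It is used only in the two corollaries of this introduction.

The older invariants can also be compared along maps that are far from invertible. Let $G$ and $H$ have the same dimension. A Lipschitz map $f\colon G\to H$ is called a \emph{wrapping map} if it has positive asymptotic degree, that is,
\[\limsup_{r\to\infty}\frac1{\vol B(1,r)}\int_{B(1,r)}f^*\vol_H>0.\]
Manin and Young ask whether the existence of a wrapping map forces $G$ and $H$ to be isomorphic (\cite[Section 1.3]{MY}). They note that the new results on quasi-isometries are not known to apply to such maps.

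Recall that a Carnot group is \emph{rigid} if its polynomial contact vector fields form a finite-dimensional space. Equivalently, no non-zero vector $X$ in the complexified first layer has $\operatorname{rank}\ad X\le1$ (\cite{DR,OW}).

\begin{thm}\label{one}
Let $f\colon G\to H$ be a wrapping map of simply connected nilpotent Lie groups, and suppose that the asymptotic cone of $H$ is rigid. Then $G$ and $H$ are quasi-isometric. In fact, some locally uniform limit of translates $y\mapsto f(x)^{-1}f(xy)$ of $f$ is a quasi-isometry.
\end{thm}

\begin{cor}
If the asymptotic cone of $H$ is rigid, then there is a wrapping map $G\to H$ if and only if $G\cong H$.
\end{cor}

A vector of the first layer with $\operatorname{rank}\ad X\le1$ centralizes the derived algebra. So the hypothesis holds whenever no non-zero real vector of the first layer of the cone does so. This covers, for instance, every non-abelian group whose maximal $3$-step quotient is free nilpotent, and every group on two generators whose cone is not abelian, Heisenberg or model filiform.

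We do not answer the question for all $H$. In step at most two the answer is positive, since the cones are isomorphic (Lemma \ref{extreme}). It remains open for non-rigid cones of higher step. There the last sentence of Theorem \ref{one} should not be expected in general. It already fails for $H=\R$, where a function of positive mean slope can have flat pieces of every length, each length recurring periodically.

The closest earlier result is that a wrapping map gives an injection of cohomology algebras (\cite{AY}, \cite[Section 2.1]{MY}). Homomorphisms obtained by such averaging need not preserve Massey products, and there is a wrapping map from $\R^7$ to a non-formal closed manifold (\cite{MY}). Thus the cohomological method does not lead to Theorem \ref{one}. A Lipschitz map of Carnot groups whose image has positive measure is bi-Lipschitz on a set of positive measure (\cite{Li}), but we need control on entire balls.

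Our second result concerns a different weakening of invertibility, and it holds for all nilpotent groups. A Lipschitz map is \emph{regular} if the preimages of unit balls have uniformly bounded volume.

\begin{thm}\label{two}
Let $f\colon G\to H$ be a regular map of simply connected nilpotent Lie groups with the same degree of growth. Then some limit of translates of $f$ is a quasi-isometry.
\end{thm}

Cohen and Pengitore (\cite{CP}) showed that an injective Lipschitz map between finitely generated torsion-free nilpotent groups of equal growth forces their asymptotic cones to be isomorphic. Such a map extends, over a triangulation, to a regular map of the real Malcev completions. We therefore get the following strengthening of their theorem.

\begin{cor}
Let $\Gamma$ and $\Lambda$ be finitely generated torsion-free nilpotent groups with the same degree of growth. If there is an injective Lipschitz map $\Gamma\to\Lambda$, then their real Malcev completions are isomorphic.
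\end{cor}

\subsection*{Overview}
In Section 2 we study the rescaled limits of a wrapping map and choose an extreme point among their differentials. Section 3 contains the linear theory, which is where rigidity is used. In Section 4 we prove Theorem \ref{one} by showing that a map close to the extreme point at one scale stays close to it at smaller scales. Theorem \ref{two} is proved in Section 5, which depends only on the first part of Section 2.

The use of extreme points to turn weak convergence into strong convergence goes back at least to Visintin (\cite{Vi}). The iteration in Section 4 follows the scheme of excess decay in partial regularity theory (\cite{Ev}). Section 5 is a large scale version of an argument of Bonk and Kleiner on maps of bounded multiplicity (\cite{BK}, see also \cite{DKK}).

\subsection*{Conventions}
\begin{itemize}
\item Lie groups are simply connected and nilpotent. They are identified with their Lie algebras by the exponential map and carry left-invariant Riemannian metrics.
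\item Constants $C,c>0$ may change from line to line. They may depend on $f$ and on objects already fixed, but not on points, scales or the parameters $\eps,\eta$.
\end{itemize}

\section{Blow-downs of Lipschitz maps}
\subsection*{Asymptotic cones}
Write $\g=V_1\oplus\dots\oplus V_s$, where $V_j$ is a complement of $\gamma_{j+1}\g$ in $\gamma_j\g$. Let $\delta_r$ be multiplication by $r^j$ on $V_j$. The degree of growth is $Q=\sum j\dim V_j$. The subscript $1$ denotes the $V_1$-component of a vector or of a map. We fix a graded basis, and write $|\cdot|$ for the maximum norm and $\Omega$ for the open unit cube.

For $1\le r<\infty$, let $G_r$ be $\g$ with the law $y*_ry'=\delta_r^{-1}(\delta_ry\cdot\delta_ry')$. This law is polynomial in $y$, $y'$ and $1/r$. For $r=\infty$ it defines a Carnot group $G_\infty$, the asymptotic cone. On each $G_r$, Lebesgue measure is a Haar measure and $y\mapsto y_1$ is a homomorphism. The same notation applies to $H$. We use the following standard facts (\cite{Gu,P1,P2}).
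\begin{itemize}
\item[(F1)] The distances $r^{-1}d(\delta_ry,\delta_ry')$ converge locally uniformly to a Carnot--Carath\'eodory distance on $G_\infty$. For $r\ge1$, the sets $\delta_r^{-1}B(1,r)$ lie between two fixed bounded neighbourhoods of $0$.
\item[(F2)] Every point of a bounded set is a product in $G_r$ of boundedly many elements of $V_1$ of norm at most $1$, uniformly in $r$.
\item[(F3)] A Lipschitz map $G_\infty\to H_\infty$ has a Pansu differential almost everywhere, and this differential is a graded homomorphism.
\end{itemize}

For a Lipschitz map $f\colon G\to H$, a point $x\in G$ and $r\ge1$, put
\[f_{x,r}(y)=\delta_r^{-1}\big(f(x)^{-1}f(x\,\delta_ry)\big).\]
By (F1), every sequence $f_{x_i,r_i}$ with $r_i\to\infty$ has a locally uniformly convergent subsequence. We call the limits \emph{blow-downs}. They form a compact set of uniformly Lipschitz maps $G_\infty\to H_\infty$. This set is stable under the operations
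\[F\mapsto F^t=\delta_t^{-1}F\delta_t,\qquad F\mapsto F_y=F(y)^{-1}F(y\,\cdot\,).\]
In particular, a Pansu differential of a blow-down is again a blow-down. Note also that $(f_{x,r})^t=f_{x,tr}$.

\subsection*{An extreme blow-down}
From now until the end of Section 4, $f$ is a wrapping map. Its Jacobian $j=f^*\vol_H/\vol_G$ is bounded. Put $j_{x,r}(y)=j(x\,\delta_ry)$. Let $\cC$ be the set of limits $(F,J)$ of pairs $(f_{x_i,r_i},j_{x_i,r_i})$ with $r_i\to\infty$, where the second limit is weak-$*$ in $L^\infty$. This set is also compact and stable under translations and dilations. We write $\nabla F_1$ for the horizontal derivative of $F_1$.

\begin{lemma}\label{extreme}
There is a graded linear identification $\mathfrak h=\g$ under which $H_\infty=G_\infty$ and, when both volume forms are normalized to be the Lebesgue form, the following hold.
\begin{itemize}
\item[(a)] The pair $(\id,1)$ belongs to $\cC$.
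\item[(b)] If $(F,J)\in\cC$, $b\in G_\infty$ and $|b^{-1}F(y)-y|\le\frac14$ on $\overline\Omega$, then
\[\int_\Omega\chi(b^{-1}F)\,J=\int\chi\qquad\text{for all }\chi\in C_c(\tfrac23\Omega).\]
\item[(c)] There is a linear functional $\lambda$ on $\operatorname{End}(V_1)\oplus\R$ such that every $(F,J)\in\cC$ satisfies
\[\lambda(\id-\nabla F_1,\,1-J)\ge|\nabla F_1-\id|^2+|J-1|^2\quad\text{almost everywhere.}\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of pairs $(A,t)\in\cC$ in which $A$ is a graded homomorphism and $t$ is constant. By (F3) and Lebesgue differentiation, $(DF(y),J(y))\in\Sigma$ for every $(F,J)\in\cC$ and almost every $y$. By (F1), the indicator functions of the sets $\delta_r^{-1}B(1,r)$ converge in $L^1$. Since $f$ is a wrapping map, some $J$ is therefore non-zero. Hence $\Sigma$ contains a point with $t\ne0$.

We claim that $A$ is an isomorphism whenever $(A,t)\in\Sigma$ and $t\neq0$. If not, then $A$ is not onto, since the dimensions agree. So there is a non-zero linear functional $\xi$ on the first layer of $\mathfrak h$ that vanishes on the image of $A$. Regard $\xi$ as a function on $H$ and write $\vol_H=d\xi\wedge\gamma$ with $\gamma$ left-invariant. The form $\gamma$ is closed because $H$ is unimodular. Take $\chi\in C_c^\infty(\g)$ and define $\chi_i$ by $\chi_i(x_i\delta_{r_i}y)=\chi(y)$, for a sequence converging to $(A,t)$. Then $|d\chi_i|\le C/r_i$, and
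\[\int\chi_i\,f^*\vol_H=-\int\big(\xi f-\xi f(x_i)\big)\,d\chi_i\wedge f^*\gamma=o(r_i^Q).\]
Thus $t=0$, which proves the claim.

Give the pairs $(A|_{V_1},t)$ the Euclidean norm $(\|A|_{V_1}\|^2+Lt^2)^{1/2}$, and let $p_*=(A_*,t_*)$ be a point of $\Sigma$ of maximal norm. For large $L$ we have $t_*\ne0$. For every $p\in\Sigma$,
\begin{equation}\label{far}
\langle p_*,p_*-p\rangle\ge\tfrac12\|p-p_*\|^2.
\end{equation}
We identify $\mathfrak h$ with $\g$ by $A_*$. The dilations of the two groups now have the same determinant, so $j_{x,r}$ is the Euclidean Jacobian of the locally Lipschitz map $f_{x,r}$. The change of variables formula with degree gives (b) in the limit, since $b^{-1}F|_\Omega$ has degree one over $\frac23\Omega$. Applying (b) to $p_*$ gives $t_*=1$, which is (a). Finally, (c) follows from \eqref{far}.
\end{proof}

\subsection*{The equation for the displacement}
Brackets and products in $\g$ are now those of $G_\infty$. Let $\Phi\colon\g\to\g$ be continuous, let $A$ be a graded automorphism, and let $b\in G_\infty$. The \emph{displacement} of $\Phi$ relative to $(A,b)$ is
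\[u(y)=y^{-1}\cdot A^{-1}\big(b^{-1}\Phi(y)\big),\qquad\text{so that}\qquad u_1=A^{-1}(\Phi_1-b_1)-y_1 .\]
Both $A$ and $b$ will stay in fixed compact neighbourhoods of the identity. For $X\in V_1$, let $X^r$ be the corresponding left-invariant field on $G_r$. We write $X$ for $X^\infty$.

\begin{lemma}\label{equation}
Let $\Phi=f_{x,r}$, or let $\Phi$ be a blow-down and $r=\infty$. For $|X|\le1$, uniformly on bounded sets and almost everywhere on each integral curve of $X^r$,
\begin{equation}\label{ode}
X^ru+[X,u]=X^ru_1+P(u)X^ru_1+O(1/r).
\end{equation}
Here $P(u)=\frac{\ad u}{1-e^{-\ad u}}-1$ is a polynomial in $\ad u$ without constant term.
\end{lemma}

\begin{proof}
Let $y(\tau)$ be such a curve. Since $f$ is Lipschitz, the left logarithmic derivative of $\Phi(y(\tau))$ in $H_r$ is $\delta_r^{-1}(r\omega)$ with $\omega$ bounded. It is therefore horizontal up to $O(1/r)$. The laws of $G_r$ and $H_r$ differ from that of $G_\infty$ by $O(1/r)$. So in $G_\infty$ the left logarithmic derivative of $u(y(\tau))$ is
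\[X+\dot u_1-e^{-\ad u}X+O(1/r).\]
It also equals $\frac{1-e^{-\ad u}}{\ad u}\dot u$. Solving for $\dot u$ gives \eqref{ode}.
\end{proof}

\section{Contact vector fields and the excess}
We regard a map $u\colon G_\infty\to\g$ as a vector field written in the left-invariant frame. Define
\[(Du)(X)=Xu+[X,u]-Xu_1,\qquad X\in V_1.\]
The \emph{contact fields} are the solutions of $Du=0$. We give a $V_j$-valued polynomial of weighted degree $d$ the degree $d-j$. The polynomial contact fields then form a graded space $\mathcal K$, which is finite-dimensional by hypothesis.

If $v\in\mathcal K$ and $v_1$ is constant, then $X(\Ad(y)v)=0$ for all $X\in V_1$. So $v$ is right-invariant. These are exactly the sums of fields of negative degree. A field of degree zero normalizes the right-invariant fields. Hence it generates the flow $e^{t\Delta}$ of a graded derivation $\Delta$, and its first component is $\Delta y_1$.

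For a distribution $u$ on $\Omega$, put
\[\|u\|_{-k}=\sup\{|\langle\psi,u\rangle|:\psi\in C_c^\infty(\Omega),\ \|\psi\|_{C^k}\le1\}.\]
The following estimate is proved in the appendix.

\begin{lemma}\label{korn}
There are $M$ and $C$ such that, for every bounded measurable $u\colon\Omega\to\g$, some $v\in\mathcal K$ satisfies $\|u-v\|_{-M}\le C\|Du\|_{-1}$.
\end{lemma}

For a continuous map $\Phi\colon\g\to\g$ we define
\[\sigma(\Phi)=\sup_{y\in\Omega}|\Phi(y)-y|,\qquad m(\Phi)=\min_{z\in V_1}\|\Phi_1-y_1-z\|_{-M},\qquad\beta(\Phi)=\min_\ell\|\Phi_1-\ell(y_1)\|_{-M},\]
where $\ell$ runs over the affine maps $V_1\to V_1$. We call $\beta$ the \emph{excess}. Let $a(\Phi)$ be the linear part of a minimizing $\ell$. Since all norms on a finite-dimensional space are equivalent,
\begin{equation}\label{compare}
\beta\le m,\qquad|a-\id|\le Cm,\qquad m\le C(|a-\id|+\beta).
\end{equation}

\begin{lemma}\label{step}
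Let $u$ be the displacement of $\Phi$ relative to $(A,b)$, and let $N=\|Du\|_{-1}$. There is a constant $C_0\ge1$ such that the following hold for $0<\theta<1$.
\begin{itemize}
\item[(a)] $\beta(\Phi^\theta)\le C_0\theta\beta(\Phi)+C_\theta N$.
\item[(b)] There is a graded derivation $\Delta$ with $|A^{-1}a(\Phi)-\id-\Delta|\le C(\beta(\Phi)+N)$ on $V_1$.
\item[(c)] If $A=\id$, then $m(\Phi^\theta)\le C_0m(\Phi)+C_\theta N$.
\item[(d)] If $A=\id$ and $\chi\in C_c^\infty(\Omega)$, then $|\int u\chi|\le C_\chi(m(\Phi)+N)$, where $u\chi$ is the derivative of $\chi$ along $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be given by Lemma \ref{korn}. Write $v=v^-+v^0+v^+$ according to the sign of the degree. On the fields of non-negative degree, the map $v\mapsto v_1$ is injective modulo constants. Therefore $|v^+|\le C(\beta(\Phi)+N)$. Comparing linear parts gives (b), where $\Delta$ is the derivation belonging to $v^0$. If $A=\id$, we also get $|v^0|\le C(m(\Phi)+N)$.

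Passing from $\Phi$ to $\Phi^\theta$ replaces $u_1$ by $\theta^{-1}u_1\delta_\theta$. This operation sends the constant $v_1^-$ to a constant and fixes $v_1^0$. It multiplies the coefficients of $v_1^+$ by factors at most $\theta$, and the norm of $u_1-v_1$ by at most $C_\theta$. This proves (a) and (c). Right-invariant fields preserve volume, so $\int v^-\chi=0$, and (d) follows.
\end{proof}

We now fix $\theta\le2^{-6}$ with $C_0\theta\le\frac12$ and $2C_0\le\theta^{-1/6}$. Rescaling a minimizing affine map shows that
\begin{equation}\label{drift}
|a(\Phi^\theta)-a(\Phi)|\le C\beta(\Phi).
\end{equation}
We write $\sigma(x,r)$, $m(x,r)$, $\beta(x,r)$ and $a(x,r)$ for the values at $\Phi=f_{x,r}$. They are uniformly bounded.

\section{Proof of Theorem \ref{one}}
Lemma \ref{step} is useful only if the term $P(u)Xu_1$ in \eqref{ode} is small. This term receives contributions from all smaller scales, where a priori $f$ may fold or collapse. We first use the choice of the extreme point to show that the excess can grow only slowly as the scale decreases. We then deduce that the term is quadratically small.

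\subsection*{Slow growth of the excess}

\begin{prop}\label{slow}
There are $0<\sigma_0\le\theta^s/2$ and $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $F$ be a blow-down with $\sigma(F_y)\le\sigma_0$ and $m(F_y)\le\eps$ for all $y$. Then $\sigma(F^\theta)<\sigma_0$, and $m(F^{\theta^j})\le C\eps\theta^{-j/6}$ for all $j\ge0$.
\end{prop}

\begin{proof}
Choose $J$ with $(F,J)\in\cC$, and put
\[q=|\nabla F_1-\id|^2+|J-1|^2,\qquad E=\sup_y\int_{y\cdot\frac12\Omega}q,\qquad\mu=E+\eps.\]
The integral of $q$ over any fixed bounded set is at most $CE$. Fix $\chi\in C_c^\infty(\frac23\Omega)$ with $\chi\ge0$ and $\chi=1$ on $\frac12\Omega$.

Let $b$ be as in Lemma \ref{extreme} (b), and let $u$ be the displacement of $F$ relative to $(\id,b)$. Norms $\|\cdot\|_2$ are taken on $\Omega$. That lemma and Taylor's formula give
\[\int\chi\,(1-J)=\int_\Omega\big(\chi(b^{-1}F)-\chi\big)J=\int u\chi+O\big(\|u\|_2^2+\|u\|_2\sqrt E\big).\]
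Integration by parts gives $|\int\chi\,(\nabla F_1-\id)|\le Cm(F)$. So by Lemma \ref{extreme} (c),
\begin{equation}\label{cacc}
\int_{\frac12\Omega}q\le C\Big(\eps+\Big|\int u\chi\Big|+\|u\|_2^2+\|u\|_2\sqrt E\Big).
\end{equation}
Taking $b$ to be the identity and applying this to every $F_y$, we get $\mu\le C(\sigma_0+\eps_0)$.

\medskip\noindent\textit{\textbf{Claim.} As $\mu\to0$, the map $F$ tends to the identity uniformly on $\overline\Omega$. Moreover, one can choose $b$ tending to the identity so that $\|u\|_2=o(\sqrt\mu)$.}

\medskip
It suffices to prove this along a subsequence of any given sequence with $\mu\to0$. Put $w(y)=F(y)y^{-1}$, and let $b$ be the mean of $w$ over $\Omega$. Fix a Carnot--Carath\'eodory ball containing $\overline\Omega$. On this ball the horizontal derivatives of $w$ are bounded by $C|\nabla F_1-\id|$. The Poincar\'e inequality and the Rellich theorem hold on such balls (\cite{Je,GN}). So we may assume that $(w-b)/\sqrt\mu$ converges in $L^2$ to a function $w_\infty$ with mean zero on $\Omega$. The maps $w$ are equicontinuous and vanish at $0$. Hence $w\to0$ uniformly and $b\to0$.

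Since $u=\Ad(y^{-1})(b^{-1}w)$, the maps $u/\sqrt\mu$ converge in $L^2(\Omega)$ to $u_\infty=\Ad(y^{-1})w_\infty$. The first component of $u_\infty$ is constant, because $m(F)\le\mu$. The term $P(u)Xu_1$ in \eqref{ode} is $O(\mu)$ in $L^1(\Omega)$. Dividing \eqref{ode} by $\sqrt\mu$ therefore gives $Xu_\infty+[X,u_\infty]=0$ on $\Omega$. This says that $Xw_\infty=0$ for all $X\in V_1$. So $w_\infty$ is constant on $\Omega$, hence zero, and the claim is proved.

\medskip
Let $0<\eta<1$. If $\sigma_0$ and $\eps_0$ are small enough in terms of $\eta$, the claim gives $\|u\|_2\le\eta\sqrt\mu$. Then $\|Du\|_{-1}\le C\eta\mu$ by \eqref{ode}. Apply \eqref{cacc} and Lemma \ref{step} (d) to every $F_y$. This gives $E\le C(\eps+\eta\mu)$, and so $\mu\le C\eps$ if $\eta$ is small. By Lemma \ref{step} (c),
\[m(F^\theta)\le C_0\eps+C\eta\eps\le\theta^{-1/6}\eps\]
for a suitable $\eta$. We fix this $\eta$, and then $\sigma_0$. Since $\mu\le C\eps$, the claim shows that $\sigma(F^\theta)<\sigma_0$ once $\eps_0$ has been decreased further.

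These conclusions hold for every $F_y$. Thus $F^\theta$ satisfies the hypotheses with $\theta^{-1/6}\eps$ in place of $\eps$. We may iterate as long as $\theta^{-j/6}\eps\le\eps_0$. For larger $j$ the required inequality holds because $m$ is bounded.
\end{proof}

\begin{cor}\label{transfer}
Let $0<\eps\le\eps_0$. The following holds for all sufficiently large $R$. Suppose that $r\ge R$, and that $\sigma(x',r)\le\sigma_0$ and $m(x',r)\le\eps$ for all $x'\in B(x,Rr)$. Then $\sigma(x,\theta r)\le\sigma_0$, and
\[\beta(x,\theta^jr)\le C\eps\theta^{-j/6}\qquad\text{for all $j\ge0$ with }\theta^jr\ge1.\]
\end{cor}

\begin{proof}
Since $\beta$ is bounded, only the finitely many $j$ with $\eps\theta^{-j/6}\le1$ need to be considered. Take $C$ larger than the constant in Proposition \ref{slow}. A sequence of counterexamples with $R\to\infty$ would then subconverge to a blow-down that contradicts the proposition.
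\end{proof}

\subsection*{A quadratic error term}

\begin{lemma}\label{quadratic}
There are $R_0$ and $\eps_1>0$ such that, if $\theta r\ge1$ and $m(x,r)\le\eps_1$, then
\[\beta(x,\theta r)\le\tfrac12\beta(x,r)+CS^2,\]
where
\[S=r^{-1/3}+\sum_{j\ge0,\ \theta^jr\ge1}\theta^{j/3}\beta_j,\qquad\beta_j=\sup_{x'\in B(x,R_0r)}\beta(x',\theta^jr).\]
\end{lemma}

\begin{proof}
Note that $S$ is bounded. Put $r_j=\theta^jr$. The affine map that minimizes $\beta(x',r_j)$ corresponds to an affine function $\ell_{x',j}$ of the first layer of $G$. It approximates $f_1$ in the weak norm on $x'\delta_{r_j}\Omega$. If two such sets of comparable size share a ball of comparable size, then testing on this ball bounds the difference of the two functions by the excesses. By chaining along a geodesic, we get the following for $x',x''\in B(x,R_0r/2)$ with $d(x',x'')\le r_j$:
\[|\ell_{x',j}-\ell_{x'',j}|+|\ell_{x',j}-\ell_{x',j+1}|\le Cr_j\beta_j\quad\text{on }B(x',r_j).\]
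At the last index $j$ we omit the second term and use $|f_1(x')-\ell_{x',j}(x')|\le C$.

Let $r_{j+1}<d(x',x'')\le r_j$ with $r_j\ge1$. Summing these estimates gives
\[|f_1(x')-f_1(x'')-a(x,r)(x_1'-x_1'')|\le C\Big(1+\sum_{i\ge j}r_i\beta_i+r_j\sum_{i\le j}\beta_i\Big)\le CrS\theta^{2j/3}.\]
For $d(x',x'')\le1$ we use that $f$ is Lipschitz. It follows that $(f_{x,r})_1-a(x,r)y_1$ has $\frac23$-H\"older seminorm at most $CS$ on every horizontal segment $\tau\mapsto y*_r\tau X$ that lies in $\delta_r^{-1}B(1,R_0r/2)$. Here $0\le\tau\le1$ and $|X|\le1$.

Let $A$ be a graded automorphism that minimizes $\kappa=|A|_{V_1}-a(x,r)|$. Then $\kappa\le C\eps_1$. Let $u$ be the displacement of $f_{x,r}$ relative to $A$ and the identity element. We have $u(0)=0$, and $u_1$ has H\"older seminorm at most $C(S+\kappa)$ on the segments above. Recall Young's inequality (\cite{Yo}) on the unit interval:
\[\Big|\int_\tau^{\tau'}g\,dh\Big|\le C\|g\|_{C^{2/3}}[h]_{C^{2/3}}|\tau'-\tau|^{2/3}.\]
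Equation \eqref{ode} expresses the derivative of each higher layer of $u$ through the lower layers. We apply Young's inequality layer by layer along the polygons given by (F2), choosing $R_0$ large enough to accommodate them. This gives $\|u\|_{C^{2/3}}\le C(S+\kappa)$ on every horizontal segment that meets $\Omega$.

The flow of $X^r$ preserves Lebesgue measure. So for $\psi\in C_c^\infty(\Omega)$,
\[\Big|\int\psi P(u)X^ru_1\Big|=\Big|\int\!\!\int_0^1\big(\psi P(u)X^ru_1\big)(y*_r\tau X)\,d\tau\,dy\Big|\le C\|\psi\|_{C^1}(S+\kappa)^2,\]
again by Young's inequality. Moreover $X^r-X=O(1/r)$ in $C^1(\Omega)$, and $1/r\le S^2$. Hence $N=\|Du\|_{-1}\le C(S+\kappa)^2$.

Let $\Delta$ be given by Lemma \ref{step} (b). Comparing $A$ with $Ae^\Delta$ and using the minimality of $\kappa$, we get
\[\kappa\le C(\beta(x,r)+N+\kappa^2)\le C(S+\kappa^2).\]
If $\eps_1$ is small, this gives $\kappa\le CS$. Thus $N\le CS^2$, and Lemma \ref{step} (a) finishes the proof.
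\end{proof}

\subsection*{The proof}
Let $\eps\le\min(\eps_0,\eps_1)$ be small, and let $R\ge\max(R_0,\eps^{-3},\theta^{-1})$ be as in Corollary \ref{transfer}. Call a pair $(x,r)$ \emph{good} if
\[r\ge R,\qquad\sigma(x,r)\le\sigma_0,\qquad m(x,r)\le\eps.\]
Say that $(x,r)$ \emph{has depth $n$} if $(x',\theta^ir)$ is good whenever $|i|\le n$ and $d(x,x')\le2R\theta^{-n}r$.

\begin{lemma}\label{depth}
If $\eps$ is small enough and $(x,r)$ has depth $n\ge0$, then
\[\beta(x,\theta r)\le\tfrac12\beta(x,r)+C\eps^2\qquad\text{and}\qquad\beta(x,r)\le2\eps(\tfrac34)^n.\]
\end{lemma}

\begin{proof}
Corollary \ref{transfer} applies at every point of $B(x,R_0r)$. So $S\le C\eps$, and Lemma \ref{quadratic} gives the first inequality.

The second inequality holds for $n\le2$ because $\beta\le m$. We proceed by induction. Let $(x,\theta r)$ have depth $n+1$, with $n\ge2$. Then $(x,r)$ has depth $n$. For $x'\in B(x,R_0r)$ and $0\le j\le n-1$, the pair $(x',\theta^jr)$ has depth $n-1-j$. The induction hypothesis and Corollary \ref{transfer} give
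\[\beta_j\le2\eps(\tfrac34)^{n-1-j}\quad(j\le n-1),\qquad\beta_j\le C\eps\theta^{-(j-n+1)/6}\quad(j\ge n-1).\]
Also $r\ge R\theta^{-n}$. Since $\theta^{1/3}\le\frac14$, it follows that $S\le C\eps(\frac34)^n$. By Lemma \ref{quadratic},
\[\beta(x,\theta r)\le\eps(\tfrac34)^n+C\eps^2(\tfrac34)^{2n}\le2\eps(\tfrac34)^{n+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The identity is a blow-down. So there are pairs $(x_0,r_0)$, with $r_0$ arbitrarily large, such that $\sigma(x,r_0)\le\sigma_0$ and $m(x,r_0)\le\eps^2$ for all $x\in B(x_0,(1+4R)r_0)$. Fix such a pair, and put
\[r_k=\theta^kr_0,\qquad B_k=B\big(x_0,(1+4R\theta^{k/2})r_0\big).\]

We claim that $(x,r_k)$ is good whenever $x\in B_k$ and $r_k\ge R$. Suppose that this first fails at $k=K$ and at a point $x\in B_K$. Then $K\ge1$. For $k<K$, put
\[n_k=\lfloor\min(k/3,\,K-1-k)\rfloor.\]
If $|k'-k|\le n_k$, then $0\le k'<K$ and $k'/2\le k-n_k$. Therefore
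\[4R\theta^{K/2}+2R\theta^{k-n_k}\le4R\theta^{k'/2}.\]
By the minimality of $K$, this shows that $(x,r_k)$ has depth $n_k$.

The first inequality of Lemma \ref{depth} gives $\beta(x,r_k)\le C\eps^2$ for all $k\le K$. Combining this with the second, we obtain a bound that is independent of $K$:
\[\sum_{k<K}\beta(x,r_k)\le\sum_{k<K}\min\big(C\eps^2,\,2\eps(\tfrac34)^{n_k}\big)\le C\eps^2\log(1/\eps).\]
By \eqref{drift} and \eqref{compare}, $m(x,r_K)\le C\eps^2\log(1/\eps)$. This is at most $\eps$ when $\eps$ is small. Corollary \ref{transfer}, applied to $(x,r_{K-1})$, gives $\sigma(x,r_K)\le\sigma_0$. So $(x,r_K)$ is good. This contradiction proves the claim.

Now $\eps$ and $R$ are fixed. Let $x,x'\in B(x_0,cr_0)$ with $d(x,x')\ge CR$. By (F1) there is $k\ge0$ such that $r_k\ge R$ and
\[y=\delta_{r_k}^{-1}(x^{-1}x')\in\Omega\setminus\delta_\theta\Omega.\]
Then $|y|\ge\theta^s$, and so $|f_{x,r_k}(y)|\ge\theta^s-\sigma_0\ge\theta^s/2$. Hence $d(f(x),f(x'))\ge c\,d(x,x')$.

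Moreover, if $\sigma(\Phi)\le\sigma_0$, then $\Phi(\Omega)\supset\frac12\Omega$ by Brouwer degree. So for $R\le\rho\le cr_0$, the image of $B(x_0,C\rho)$ contains $B(f(x_0),\rho)$.

The constants in these two statements do not depend on $(x_0,r_0)$. Let $r_0\to\infty$. A subsequence of the translates $f(x_0)^{-1}f(x_0\,\cdot\,)$ converges to a surjective quasi-isometric embedding $G\to H$.
\end{proof}

\section{Proof of Theorem \ref{two}}
In this section $f$ is regular and $L$-Lipschitz with $L\ge1$, and both groups have degree of growth $Q$. Instead of an extreme differential, we choose a region of $H$ that is covered by as many sheets as possible.

\subsection*{Sheets of a regular map}
For $r\ge1$, a ball of radius $r$ in $H$ is covered by $Cr^Q$ unit balls. Its preimage therefore has volume at most $Cr^Q$. A packing argument gives an integer $N$ such that every $r$-separated subset of $f^{-1}(B(y,r))$ has at most $N$ points. In particular, each connected component of this preimage has diameter at most $Nr$.

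\begin{lemma}\label{sheet}
Let $x_i\in G$ and $t_i\to\infty$. After passing to a subsequence, there are $z_i\in B(x_i,t_i/2)$ and $s_i\to\infty$, with $s_i=o(t_i)$, such that $f_{z_i,s_i}$ converges to an isomorphism $G_\infty\to H_\infty$. In particular, the sets $f(B(x_i,t_i))$ contain balls whose radii tend to infinity.
\end{lemma}

\begin{proof}
Apply (F3) to a limit of the maps $f_{x_i,t_i}$. A diagonal argument gives $z_i$ and $s_i$ such that $f_{z_i,s_i}$ converges to a graded homomorphism $A$. If $A$ had a kernel, then $f^{-1}(B(f(z_i),s_i))$ would contain $N+1$ points that are $s_i$-separated, for large $i$. So $A$ is injective. Since the degrees of growth agree, it is an isomorphism. The last assertion follows by Brouwer degree.
\end{proof}

By \emph{$k$ sheets over $B(y,r)$} we mean $k$ subsets of $G$, at pairwise distance at least $r$, each of whose images contains $B(y,r)$. Let $k$ be the largest number such that there are $k$ sheets over balls of arbitrarily large radius. By Lemma \ref{sheet} and the definition of $N$, we have $1\le k\le N$.

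\subsection*{The proof}
\begin{proof}[Proof of Theorem \ref{two}]
Let $U_i^1,\dots,U_i^k$ be sheets over $B(y_i,r_i)$, with $r_i\to\infty$. Choose $x_i\in U_i^1$ with $f(x_i)=y_i$. The ball $B_i=B(x_i,r_i/2L)$ is mapped into $B(y_i,r_i)$, and it lies at distance at least $r_i/2$ from $U_i^2,\dots,U_i^k$.

Apply Lemma \ref{sheet} to $B_i$ to get $z_i$ and $s_i$. Put $D_i=z_i\delta_{\Lambda s_i}\Omega$, where $\Lambda$ is a large constant. For large $i$, the following hold:
\begin{itemize}
\item $B(z_i,2s_i)\subset D_i\subset B_i$;
\item $f(\partial D_i)$ lies at distance at least $s_i$ from $f(B(z_i,s_i))$;
\item $f|_{D_i}$ has degree $\pm1$ over $f(B(z_i,s_i))$.
\end{itemize}

We claim that $d(f(x),f(x'))\ge c\,d(x,x')-C$ for all $x,x'\in B(z_i,s_i)$, uniformly in $i$. Otherwise, along a subsequence, there are such points with $t=d(x,x')\to\infty$ and $d(f(x),f(x'))=o(t)$. The ball $W=B(f(x),t/4N)$ misses $f(\partial D_i)$. By additivity of the degree, some component $U$ of $f^{-1}(W)\cap D_i$ has non-zero degree over $W$. So $f(U)=W$.

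Since $U$ has diameter at most $t/4$, one of $x$ and $x'$ lies at distance at least $3t/8$ from $U$. Let $U'$ be the ball of radius $t/(16NL)$ around this point. For large $i$ we have $U'\subset B_i$, $f(U')\subset W$ and $d(U,U')\ge t/4$. By Lemma \ref{sheet}, along a subsequence, $f(U')$ contains a ball $W'$ whose radius tends to infinity and is at most $t/4$. Then $U,U',U_i^2,\dots,U_i^k$ are $k+1$ sheets over $W'$. This contradicts the choice of $k$ and proves the claim.

Fix $\rho>0$. For large $i$, every point of $B(f(z_i),\rho)$ has a preimage in $D_i$. Since $f_{z_i,s_i}$ converges to an isomorphism, this preimage lies in $B(z_i,s_i)$. By the claim it lies at bounded distance from $z_i$. Hence any limit of the translates $f(z_i)^{-1}f(z_i\,\cdot\,)$ is a surjective quasi-isometric embedding.
\end{proof}

\appendix
\section{An estimate for approximate contact fields}

\begin{proof}[Proof of Lemma \ref{korn}]
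Let $U$ be the graded algebra of left-invariant differential operators on $G_\infty$. For $T\in U$ of weight $d$ and $\xi\in V_j^*$, give $T\otimes\xi$ the degree $d-j$. The pairing
\[(T\otimes\xi,\,v)\mapsto\xi(Tv)(0)\]
between $U\otimes\g^*$ and polynomial maps $v\colon G_\infty\to\g$ is perfect in each degree. The components of $D$ generate a graded left submodule of $U\otimes\g^*$, whose annihilator is $\mathcal K$. Since $\mathcal K$ is finite-dimensional, this submodule contains all elements of sufficiently large degree.

By homogeneity, a Euclidean derivative $\partial^\alpha$ is a combination, with polynomial coefficients, of elements of $U$ of weight at least $|\alpha|$. So there are an integer $p$ and differential operators $L_\alpha$ with polynomial coefficients such that
\[\partial^\alpha u=L_\alpha Du\qquad\text{for }|\alpha|=p\]
and for every distribution $u$.

Let $\psi\in C_c^\infty(\Omega)$ have vanishing moments of order less than $p$. Integrating one variable at a time, we can write $\psi=\sum_{|\alpha|=p}\partial^\alpha\chi_\alpha$ with $\chi_\alpha\in C_c^\infty(\Omega)$ and $\|\chi_\alpha\|_{C^k}\le C_k\|\psi\|_{C^k}$. Take $M$ larger than the orders of all the $L_\alpha$. Then
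\begin{equation}\label{moments}
|\langle\psi,u\rangle|\le C\|\psi\|_{C^M}\|Du\|_{-1}.
\end{equation}

Choose test functions $\psi_\alpha$ dual to the monomials $y^\alpha$ with $|\alpha|<p$, and put $u_0=\sum\langle\psi_\alpha,u\rangle y^\alpha$. For an arbitrary test function $\psi$,
\[\langle\psi,u-u_0\rangle=\Big\langle\psi-\sum_\alpha\langle\psi,y^\alpha\rangle\psi_\alpha,\ u\Big\rangle.\]
So \eqref{moments} gives $\|u-u_0\|_{-M}\le C\|Du\|_{-1}$, and hence $\|Du_0\|_{-M-1}\le C\|Du\|_{-1}$. The polynomial $u_0$ lies in a fixed finite-dimensional space. It is therefore within $C\|Du\|_{-1}$ of an element $v$ of the kernel of $D$ on that space.
\end{proof}

\end{document}
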